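\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,parskip}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\providecommand{\C}{}\renewcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\GH}{\mathrm{GH}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\av}{av}
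\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\pr}{pr}

\title{Cube normalized symplectic capacities\\ do not coincide on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutt, Pereira and Ramos showed that cube normalized symplectic capacities agree on monotone toric domains, and conjectured the same for convex domains. We disprove this conjecture in every dimension $2n\ge4$. We give an explicit convex domain whose Lagrangian capacity is strictly smaller than $\lim_k c_k^{\GH}/k$, and we show that the conjecture also fails arbitrarily $C^\infty$-close to the ball. For a class of circle-invariant convex domains in dimension four, the obstruction that we find is the only one.
\end{abstract}

\section{Introduction}

A \textbf{symplectic capacity} is an invariant of $2n$-dimensional symplectic manifolds, possibly in a restricted class, which is monotone under symplectic embeddings and scales linearly with the symplectic form. The strong Viterbo conjecture predicted that the capacities taking the value $\pi$ on both the unit ball and the unit cylinder agree on convex domains. Haim-Kislev and Ostrover \cite{HKO} disproved it. These capacities do agree on monotone toric domains \cite{GHR,CGH}, on domains $C^2$-close to the ball \cite{ABE}, and on circle-invariant dynamically convex domains in $\C^2$ \cite{MRV}.

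Gutt, Pereira and Ramos \cite{GPR} proposed a second normalization. For $z\in\C^n$ write $x_i=\pi|z_i|^2$, and let
\[
B_n(a)=\Big\{\sum_i x_i\le a\Big\},\qquad P_n(a)=\{\max_i x_i\le a\},\qquad N_n(a)=\{\min_i x_i\le a\}.
\]
A capacity $c$ is \textbf{cube normalized} if $c(P_n(1))=c(N_n(1))=1$. By \cite[Proposition 1.20]{GH}, the smallest and the largest such capacities are
\[
c_P(X)=\sup\{a\mid P_n(a)\hookrightarrow X\},\qquad c^N(X)=\inf\{a\mid X\hookrightarrow N_n(a)\}.
\]
The main theorem of \cite{GPR} says that $c_P=c^N$ on monotone toric domains, and its authors asked for the following extension.

\begin{conjecture}[\cite{GPR}]\label{conj}
Any two cube normalized capacities take the same value on every convex domain in $\C^n$.
\end{conjecture}

Here a convex domain is a compact convex set with non-empty interior. For such a domain,
\begin{equation}\label{eq:chain}
c_P\ \le\ c_L\ \le\ \inf_k\frac{c_k^{\GH}}{k}\ \le\ \limsup_k\frac{c_k^{\GH}}{k}\ \le\ c^N .
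\end{equation}
The $c_k^{\GH}$ are the Gutt--Hutchings capacities \cite{GH}. The \textbf{Lagrangian capacity} $c_L(X)$ of Cieliebak and Mohnke \cite{CM} is the supremum, over Lagrangian tori $L\subset X$, of the infimum of the positive areas of discs with boundary on $L$. The second inequality in \eqref{eq:chain} is due to Faisal and Li \cite{FL}, after work of Pereira \cite{Per}, and it is an equality on convex and concave toric domains. Li and Zhang \cite{LZ} computed $c^N$ for all smooth star-shaped toric domains. To our knowledge, Conjecture \ref{conj} has remained open for every $n\ge2$.

Our main result is that it is false for every $n\ge 2$. Let
\[
\Lambda_n=\big\{z\in\C^n \ \big|\ x_1+x_2=2,\ \ (z_1\bar z_2)^3\in\R_{\le0},\ \ x_3=\dots=x_n=1\big\}\subset\partial B_n(n).
\]

\begin{theorem}\label{thm:main}
For every $n\ge2$, the convex hull $X_n$ of $\Lambda_n$ satisfies
\[
c_P(X_n)\le c_L(X_n)<1=\inf_k\frac{c_k^{\GH}(X_n)}{k}=\lim_{k\to\infty}\frac{c_k^{\GH}(X_n)}{k}=c^N(X_n).
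\]
\end{theorem}

Capacities are Hausdorff continuous on convex domains, so the strict inequality persists on an open set of them, which contains polytopes and smooth strongly convex domains. In contrast with \cite{ABE}, even the local version of the conjecture fails. Below, $S^1$ acts on $\C^n$ by scalar multiplication.

\begin{theorem}\label{thm:local}
For every $n\ge2$ there are smooth, strongly convex, $S^1$-invariant domains $X$, arbitrarily $C^\infty$-close to $B_n(n)$, with
\[
c_P(X)<1=\lim_{k\to\infty}\frac{c_k^{\GH}(X)}{k}=c^N(X).
\]
For $n=2$ they also satisfy $c_L(X)<1$.
\end{theorem}

For a convex domain $X\subset B_r(r)$, define its \textbf{contact set} $K(X)\subset\CP^{r-1}$ to be the image of $X\cap\partial B_r(r)$. We give $\CP^{r-1}$ the reduced symplectic form, for which lines have area $r$. The contact set of $X_2$ is a graph $\Theta$ made of three meridians. It cuts $\CP^1$ into three lunes of area $2/3$, and these cannot be shared between two hemispheres. The next theorem shows that this is exactly what goes wrong. It also gives many convex domains, not required to be toric, on which all cube normalized capacities do agree.

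\begin{theorem}\label{thm:criterion}
Let $X\subset B_2(2)$ be an $S^1$-invariant convex domain with $K(X)$ connected, and let $n\ge2$. The following are equivalent.
\begin{itemize}
\item[(1)] Every cube normalized capacity equals $1$ on $X\times P_{n-2}(1)$.
\item[(2)] $c_L(X\times\C^{n-2})\ge1$.
\item[(3)] The components of $\CP^1\setminus K(X)$ can be divided into two families, each of total area at most $1$.
\end{itemize}
\end{theorem}

\begin{remark}
As recalled in \cite{GPR}, Cieliebak and Mohnke \cite{CM} asked whether $c_L=\lim_k c_k^{\mathrm{EH}}/k$ on convex domains, where $c_k^{\mathrm{EH}}$ are the Ekeland--Hofer capacities. Theorem \ref{thm:main} gives a negative answer with $c_k^{\GH}$ in place of $c_k^{\mathrm{EH}}$. To pass to the original wording one needs the comparison of the two sequences stated in \cite{GR}, for convex domains and large $k$. We do not use that comparison; see \cite{LZ} for a caveat concerning $k=1$ on non-convex domains.
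\end{remark}

\begin{remark}
The proofs use no virtual techniques. The case $n\ge3$ of Theorem \ref{thm:local}, and nothing else, relies on Tonkonog's quantum periods theorem \cite{Ton}. We do not determine the value of $c_P(X_n)$, nor whether $c_P=c_L$ on convex domains.
\end{remark}

Section 2 computes $c^N$ and the asymptotics of $c_k^{\GH}$ for our examples. Section 3 states an obstruction and deduces Theorems \ref{thm:main} and \ref{thm:local} from it. Section 4 proves Theorem \ref{thm:criterion}. The obstruction is proved in Section 5.

\section{The Gutt--Hutchings capacities of the examples}

We use two properties of $c_k^{\GH}$ on star-shaped domains \cite[Theorem 1.1 and Lemma 1.19]{GH}. First, if $\partial X$ is smooth and nondegenerate, then $c_k^{\GH}(X)$ is the action of a closed Reeb orbit of Conley--Zehnder index $2k+n-1$. Second, $c_k^{\GH}(N_n(a))=(k+n-1)a$, so that
\begin{equation}\label{eq:GHN}
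c_k^{\GH}(X)\le(k+n-1)\,c^N(X).
\end{equation}

An $S^1$-invariant convex domain in $\C^2$ has the form $\{\pi|z|^2\le f([z])\}$ for a continuous function $f\colon\CP^1\to(0,\infty)$, which we call its \textbf{profile}. Let $A=x_2/(x_1+x_2)$, so that the cap $\{A\le\alpha\}$ fills the fraction $\alpha$ of $\CP^1$. Every symplectomorphism $\psi$ of $\CP^1$ is Hamiltonian. Extending its Hamiltonian homogeneously, we obtain a \textbf{lift} of $\psi$: a symplectomorphism of $\C^2\setminus\{0\}$ which covers $\psi$ and preserves $|z|$. Such lifts are also used in \cite{CGH}.

\begin{proposition}\label{prop:GH}
If $X$ is a convex domain with $\Lambda_n\subset X\subset N_n(1)$, then $k\le c_k^{\GH}(X)\le k+n-1$ for all $k$, and $c^N(X)=1$.
\end{proposition}

The graph $\Theta$ is a stem in the sense of Entov and Polterovich \cite{EP}, which is what suggests this statement.

\begin{proof}
By \eqref{eq:GHN} it suffices to show that $c_k^{\GH}(X_n)\ge k$. Note that $X_n=X_2\times P_{n-2}(1)$. Fix $t>1$, and let $f$ be the profile of $tX_2$. Then $f>2$ on $\Theta$.

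Choose $\alpha'<\alpha<1/3$ and symplectomorphisms $\psi_1,\psi_2,\psi_3$ of $\CP^1$ such that $\psi_i(\{A\le\alpha\})$ lies in the $i$-th open lune and $\psi_i(\{A\le\alpha'\})$ contains the part of $\{f\le2\}$ in that lune. Let $g\ge0$ be a smooth nonincreasing function on $[0,1]$ which vanishes near $[\alpha,1]$. Define
\[
F=\frac12+\sum_{i=1}^3\big((1-2A)g(A)\big)\circ\psi_i^{-1},\qquad G(z)=\pi|z|^2F([z]).
\]
If $g$ is large enough on $[0,\alpha']$, then $F\ge1/f$, and so $\{G\le1\}\subset tX_2$. The cone over $\psi_i(\{A<\alpha\})$ is invariant under the flow of $G$. In the coordinates given by the lift of $\psi_i$ we have on this cone
\[
G=\frac{x_1+x_2}{2}+(x_1-x_2)g(A),\qquad \frac{\partial G}{\partial x_1}+\frac{\partial G}{\partial x_2}=1+(1-2A)^2g'(A)\le1 .
\]
Near any other non-zero point, $G=(x_1+x_2)/2$ in the standard coordinates.

Let $\Phi(s_1,\dots,s_{n-1})$ be the average of $\max_i\tau_is_i$ with respect to a smooth probability density in $\tau$ supported in $(1,t)^{n-1}$. On $\R^{n-1}_{\ge0}\setminus\{0\}$ this function is smooth, convex, $1$-homogeneous and nondecreasing in each variable. It is independent of $s_1$ near $\{s_1=0\}$, and it satisfies $\Phi\ge\max_i s_i$. Convexity and homogeneity give $\sum_i\partial_i\Phi\le\Phi(1,\dots,1)\le t$. Put
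\[
Q=\Phi(G(z_1,z_2),x_3,\dots,x_n),\qquad Y=\{Q\le1\}\subset tX_n .
\]
Then $Y$ is a smooth star-shaped domain whose Reeb flow is the Hamiltonian flow of $Q$.

Near each orbit, in one of the coordinate systems above, $Q$ is a function of $x_1,\dots,x_n$ with $\sum_i\partial Q/\partial x_i\le t$. These changes of coordinates do not affect indices, since $\C^2\setminus\{0\}$ is $2$-connected. The flow multiplies $z_i$ by $\exp(2\pi\sqrt{-1}\,T\,\partial Q/\partial x_i)$ in time $T$. Its linearization is this rotation composed with a unipotent shear in the coordinates with $z_i\neq0$. Hence a closed orbit of action $T$ has mean index
\[
2T\sum_i\frac{\partial Q}{\partial x_i}\le2tT .
\]

The mean index differs from the Conley--Zehnder index by at most $n-1$, and it is continuous. Approximating $Y$ by nondegenerate domains and applying Arzel\`a--Ascoli, we find a closed orbit on $\partial Y$ of action $c_k^{\GH}(Y)$ and mean index at least $2k$. Thus $k\le t\,c_k^{\GH}(Y)\le t^3c_k^{\GH}(X_n)$. Now let $t\to1$.
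\end{proof}

\section{The counterexamples}

By a \textbf{curve} in a complex manifold we mean a closed analytic subset which is empty or of pure dimension one. The following obstruction is proved in Section 5.

\begin{theorem}\label{thm:obstruction}
Let $r\ge2$, let $X\subset B_r(r)$ be a convex domain with $0\in\inte X$, and let $K=K(X)$. Assume one of the following:
\begin{itemize}
\item[(a)] $r=2$ and $c_L(X\times\C^m)\ge1$ for some $m\ge0$;
\item[(b)] $c_P(X)=1$.
\end{itemize}
Then there are curves $C_1,\dots,C_r$ in $\CP^{r-1}\setminus K$, each of area at most $1$, whose union meets every hyperplane disjoint from $K$.
\end{theorem}

When $r=2$, a hyperplane is a point and a curve is a union of components of $\CP^1\setminus K$. The conclusion is then condition (3) of Theorem \ref{thm:criterion}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equalities follow from Proposition \ref{prop:GH}. The inequality $c_P\le c_L$ comes from the product torus in the cube. Since the ball is strictly convex, $K(X_2)=\Theta$. In any division of the three lunes into two families, one family has area at least $4/3$. Hence $c_L(X_n)\le c_L(X_2\times\C^{n-2})<1$ by Theorem \ref{thm:obstruction}(a).
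\end{proof}

Let $K_n\subset\CP^{n-1}$ be the image of $\Lambda_n$. It is disjoint from the $n+1$ hyperplanes
\[
E_j=\{z_1=e^{2\pi ij/3}z_2\}\quad(j=0,1,2),\qquad E_j=\{z_j=0\}\quad(3\le j\le n).
\]

\begin{lemma}\label{lem:area}
A curve $C$ in $\CP^{n-1}\setminus K_n$ which meets two of the $E_j$ has area at least $4/3$.
\end{lemma}

\begin{proof}
We may assume that $C$ has finite area. A component contained in some $E_j$ is compact, so it has area at least $n$. Assume there is no such component. With $\phi_j=\arg z_j$, the form
\[
\alpha=\sum_{j=1}^n x_j\,d\phi_j-\frac23\,d\arg(z_1^3-z_2^3)-\sum_{j\ge3}d\phi_j
\]
on $\partial B_n(n)$ descends to the complement of the $E_j$ in $\CP^{n-1}$, and $d\alpha=2\pi\omega$ there. Write $w=z_1/z_2=\rho e^{i\phi}$. At points of $K_n$ we have $x_j=1$ for $j\ge3$ and $w^3=-\rho^3$. At these points $\alpha$ therefore equals the covector
\[
q(\rho)\,d\phi,\qquad q(\rho)=\frac{2\rho^2}{1+\rho^2}-\frac{2\rho^3}{1+\rho^3},
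\]
read as zero when $\rho\in\{0,\infty\}$. Since $q$ vanishes to second order at $0$ and at $\infty$, the function $\sigma=-\frac13q(\rho)\sin3\phi$ is $C^{1,1}$ near $K_n$. The form $\alpha-d\sigma$ is Lipschitz and vanishes at each point of $K_n$. Hence it is $O(\operatorname{dist}(\cdot,K_n))$.

Let $\chi$ be a cutoff function equal to $0$ within distance $\varepsilon$ of $K_n$ and to $1$ beyond distance $3\varepsilon$, with $|d\chi|\le1/\varepsilon$. Stokes' theorem on the normalization of $C$ gives $\int_Cd\chi\wedge d\sigma=0$ and
\[
\int_C\chi\,\omega=\frac23\sum_{j\le2}C\cdot E_j+\sum_{j\ge3}C\cdot E_j-\frac1{2\pi}\int_Cd\chi\wedge(\alpha-d\sigma).
\]
The last integral is bounded by a constant times the area of the part of $C$ within $3\varepsilon$ of $K_n$, so it tends to $0$ with $\varepsilon$. The lemma follows from positivity of intersections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
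Choose a smooth function $h\ge0$ on $\CP^{n-1}$ with zero set $K_n$, and let
\[
X=\{\pi|z|^2\le n-\varepsilon h([z])\}.
\]
For small $\varepsilon>0$ this domain is strongly convex, $\Lambda_n\subset X\subset B_n(n)\subset N_n(1)$, and $K(X)=K_n$. Proposition \ref{prop:GH} gives the equalities. If $n=2$, then $c_P(X)\le c_L(X)<1$ as in the proof of Theorem \ref{thm:main}. If $n\ge3$ and $c_P(X)=1$, then one of the $n$ curves given by Theorem \ref{thm:obstruction}(b) meets two of the $n+1$ hyperplanes $E_j$. This contradicts Lemma \ref{lem:area}.
\end{proof}

\section{The cube capacity of some circle-invariant domains}

Call a smooth simple closed curve in $\CP^1$ an \textbf{equator} if it bisects the area.

\begin{proposition}\label{prop:embed}
Let $X\subset\C^2$ be an $S^1$-invariant convex domain with profile $f$. If $f>2a$ on an equator $\gamma$, then $c_P(X)\ge a$.
\end{proposition}

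\begin{proof}
Write $|\cdot|$ for area as a fraction of the area of $\CP^1$. Use the distance $d([z],[v])=\arccos|\langle z,v\rangle|$, where $z,v$ are unit vectors. Let $D$ be one of the two open discs bounded by $\gamma$. For $S\le2a$, let $F_S\subset D$ be the union of the compact set $D\cap\{f\le S\}$ and those components of its complement which do not contain $\gamma$. We claim that
\begin{equation}\label{eq:sublevel}
|F_S|<1-a/S\qquad\text{whenever }F_S\neq\emptyset .
\end{equation}
Put $b(S)=S(1-|F_S|)$. Since $b(2a)>a$, it suffices to show that $b(S')\le b(S)$ when $S<S'\le 2a$ and $F_S\ne\emptyset$.

Let $p\in D$ with $f(p)\le S$. A supporting hyperplane at a boundary point over $p$, together with $S^1$-invariance, gives $v\in\CP^1$ and $c>0$ such that $f\cos^2d(\cdot,v)\le c$, with equality at $p$. The cap around $v$ of radius $R(c,S)=\arccos\sqrt{c/S}$ contains $p$ and lies in $\{f\le S\}$, hence in $D$. Its area fraction is $1-c/S$, so $c\ge b(S)$. Likewise the concentric cap of radius $R(c,S')$ lies in $F_{S'}$.

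Now $\partial_SR=\frac1{2S}\sqrt{c/(S-c)}$ increases with $c$. Therefore $F_{S'}$ contains the neighbourhood of $F_S$ of radius $R(b(S),S')-R(b(S),S)$. The isoperimetric inequality on the sphere gives $|F_{S'}|\ge1-b(S)/S'$. This proves \eqref{eq:sublevel}. In particular $F_a=\emptyset$.

Fix $t>1$ and choose $a=S_0<\dots<S_l=2a$ with $S_{j+1}\le tS_j$. A compact subset of an open disc with connected complement lies inside smooth closed subdiscs of area arbitrarily close to its own. So, starting from $D_l=\overline D$ and using \eqref{eq:sublevel}, we can choose smooth closed discs $D_j\subset\inte D_{j+1}$, for $1\le j<l$, with $F_{S_j}\subset\inte D_j$ and $|D_j|=1-a/S_j$. Do the same on the other side of $\gamma$.

By Moser's theorem there is a symplectomorphism $\psi$ taking the caps $\{A\le1-a/S_j\}$ and $\{A\ge a/S_j\}$ to these two sequences of discs. At points where $S_j\le a/\max(A,1-A)\le S_{j+1}$, we have
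\[
f\circ\psi>S_j\ge\frac{a/t}{\max(A,1-A)}.
\]
The right-hand side is the profile of $P_2(a/t)$. So the lift of $\psi$ maps $P_2(a/t)\setminus\{0\}$ into $X$. If we cut off its Hamiltonian near $0$ by a function of $|z|$, the flow still preserves $|z|$, and we obtain an embedding $P_2(a/t)\hookrightarrow X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Condition (1) implies (2) because $c_P\le c_L$, and (2) implies (3) by Theorem \ref{thm:obstruction}(a).

Assume (3), let $f$ be the profile of $X$, and let $a<1$. Since $K(X)=\{f=2\}$ is connected and non-empty, its complementary components are open discs. So the compact set $\{f\le2a\}$ is covered by finitely many closed smooth discs lying in distinct components. The discs in each family have total area less than $1$. Joining them by thin bands gives two disjoint closed discs of area less than $1$, and these can be separated by an equator. Proposition \ref{prop:embed} gives $c_P(X)\ge a$. Hence $c_P(X\times P_{n-2}(1))\ge1$. Since $X\times P_{n-2}(1)\subset N_n(1)$, condition (1) follows.
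\end{proof}

\section{Holomorphic discs on almost extremal tori}

It remains to prove Theorem \ref{thm:obstruction}. As in \cite{CM}, we compactify the ball to $\CP^r$ and use the fact that areas of discs are quantized. Dimitroglou Rizell \cite{DR} and Faisal \cite{Fai} used discs of small area through the hyperplane at infinity to show that a torus attaining $c_L$ of the ball lies in its boundary. Our tori only approach the supremum, and we need algebraic identities among counts of such discs. These identities are in the spirit of wall-crossing \cite{Aur} and bulk deformation \cite{FOOO}.

\subsection{Setting}

The map $z\mapsto[\sqrt{r-\pi|z|^2}:\sqrt\pi z]$ identifies $\inte B_r(r)$ symplectically with $\CP^r\setminus H$, where $H=\CP^{r-1}$ and lines have area $r$. Let $\overline X\subset\CP^r$ be the image of $X$, so that $\overline X\cap H=K$. In case (b) put $m=0$. Let
\[
n=r+m,\qquad M=\CP^r\times\C^m,\qquad\Sigma=H\times\C^m .
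\]
Denote the projection to $\CP^r$ by $\pr$ and the standard complex structure by $J_{\mathrm{st}}$.

For every $a<1$, the hypothesis and a rescaling give a Lagrangian torus $L\subset\inte X\times\C^m$ whose group of disc areas in $\C^n$ is $a\Z$. In case (b) we take for $L$ the image of the product torus under an embedding of $P_r(a)$. Then a disc in $\C^r$ of area $ja$ has Maslov index $2j$.

Fix an open set $U$ with $L\subset U\Subset\inte X\times\C^m$. All almost complex structures below are $\omega$-compatible and equal to $J_{\mathrm{st}}$ outside $U$. They may depend on the point of the closed unit disc $D$. A \textbf{disc} is a map $u\colon(D,\partial D)\to(M,L)$ which is holomorphic for such a structure. By the maximum principle in $\C^m$, all discs lie in a fixed compact set, so Gromov compactness applies. The map $\pr\circ u$ is proper and holomorphic over $\CP^r\setminus\overline X$. Hence
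\begin{equation}\label{eq:curve}
\pr(u(D))\setminus\overline X\ \text{ is a curve in }\CP^r\setminus\overline X\text{ of area at most }\omega(u).
\end{equation}

Fix linear forms $\ell_1,\dots,\ell_p$ on $\C^r$, with $p\ge r$, such that any $r$ of them are independent and their hyperplanes $H_i\subset H$ are disjoint from $K$. Put $Z_i=H_i\times\C^m$. By \eqref{eq:curve} and Lelong's inequality, there is $\varepsilon>0$, depending only on $X$ and the $\ell_i$, such that every disc meeting some $Z_i$ has area at least $\varepsilon$. Put $\delta=r(1-a)$, and take $a$ so close to $1$ that
\begin{equation}\label{eq:small}
p\delta<\min(\varepsilon,a).
\end{equation}

\begin{proposition}\label{prop:partition}
There is a partition $\{1,\dots,p\}=S_1\sqcup\dots\sqcup S_r$ such that, for each non-empty $S_c$, some disc of area at most $a+p\delta$ meets all the $Z_i$ with $i\in S_c$.
\end{proposition}

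A class in $\pi_2(M,L)$ with intersection number $k$ with $\Sigma$ is the sum of $k$ lines and a class in $M\setminus\Sigma$. Its area is therefore $k\delta+ja$ for some $j\in\Z$. We call $(k,j)$ its \textbf{type}. Types are additive. For $k\le p$, positivity of intersections and \eqref{eq:small} give the following rules.
\begin{itemize}
\item[(T1)] A disc has $k\ge0$ and $j\ge0$. It is constant if $k=j=0$.
\item[(T2)] A disc meeting some $Z_i$ has $k\ge1$ and $j\ge1$.
\item[(T3)] A non-constant holomorphic sphere has type $(d,rd)$ with $d\ge1$.
\end{itemize}
In particular, no sphere bubbles off a sequence of discs with $j\le1$.

\subsection{Moduli spaces}

Let $J$ be a domain-independent structure. By Lazzarini's theorem \cite{Laz}, a non-constant $J$-holomorphic disc decomposes into pieces, each covering a simple curve, and its class is the corresponding positive combination of the classes of these curves. By (T1)--(T3), discs of type $(0,1)$, discs of type $(1,0)$, and discs of type $(1,1)$ meeting some $Z_i$ are therefore simple. They have injective points mapped to $U$. The same rules exclude bubbling. So for generic $J$ the following are closed manifolds:
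\begin{itemize}
\item $\cW$, the $J$-holomorphic discs of type $(0,1)$, modulo automorphisms of $(D,1)$;
\item $\cV$, the parametrized $J$-holomorphic discs of type $(1,0)$ with $u(0)\in\Sigma$;
\item $\mathcal E$, the parametrized $J$-holomorphic discs of type $(1,1)$ with $u(0)\in Z_1$.
\end{itemize}

Next choose a generic family $\mathbf J=(J_\zeta)_{\zeta\in D}$ with $J_\zeta=J$ on $\partial D$ and $J_\zeta=J_{\mathrm{st}}$ near $0$. Let $\cV'$ be defined like $\cV$, using $\mathbf J$. For a sequence $S=(i_1,\dots,i_k)$ of $k\ge1$ distinct indices, let $\cM_S$ be the space of tuples $(u,\zeta_1,\dots,\zeta_k)$, where $u$ is a $\mathbf J$-holomorphic disc of type $(k,1)$ and
\[
\zeta_1=0,\qquad u^*\Sigma=\zeta_1+\dots+\zeta_k\ \text{ as divisors},\qquad u(\zeta_l)\in Z_{i_l}\quad(1\le l\le k).
\]
The points $\zeta_l$ are allowed to coincide.

The space $\cM_S$ is compact. Indeed, in a Gromov limit every component carrying some $\zeta_l$ has $j\ge1$ by (T2). There is only one such component, and it is the parametrized one because $\zeta_1=0$. It has type $(k,1)$, which leaves nothing for bubbles. In the same way, a generic homotopy from $\mathbf J$ to $J$ gives compact cobordisms from $\cV'$ to $\cV$ and from $\cM_{(1)}$ to $\mathcal E$.

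We use the following standard facts.

\emph{Transversality.} A non-constant disc has immersed interior points near $\partial D$ which are mapped to $U$, and there $\mathbf J$ can be varied freely. So the universal space of such discs is smooth. Evaluation at a boundary point, together with holomorphic jets at finitely many points mapped outside $\overline U$, is a submersion on it; see \cite[Sections 3.4 and 6.7]{MS} and \cite[Section 6]{CM2}.

This also covers coincident marked points. Near a point where $q$ of the $\zeta_l$ coincide, the divisor condition says that the coordinate of $u$ normal to $\Sigma$ has zero remainder modulo the product of the $q$ factors $\zeta-\zeta_l$. At the coincidence this remainder is its $(q-1)$-jet. The remaining conditions concern the coordinates along $\Sigma$, and they are independent because the $H_i$ are in general position. Thus, for generic $\mathbf J$, all the spaces of non-constant $\mathbf J$-holomorphic discs in this section are transversely cut out, and so are their fibre products with $\cW$ and $\cV$. Maslov indices are even, so all components of $\cW,\cV,\cV',\mathcal E,\cM_S$ have dimension congruent to $n$ modulo $2$.

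\emph{Gluing and orientations.} Near a transversely cut out configuration with one boundary node, the Gromov compactification is a topological manifold with boundary, the boundary consisting of the nodal configurations \cite[Section 4]{BC}, \cite[Section 7.1]{FOOO}. Near one with an interior node, it is the product of the nodal stratum with a disc of gluing parameters \cite[Chapter 10]{MS}. A spin structure on $L$ and the complex coorientations of the constraints orient all our spaces. The boundary orientation is the fibre product orientation, up to a sign which depends on the dimensions of the factors but not otherwise on their homotopy classes \cite[Section 8.3]{FOOO}.

\subsection{An argument principle}

Identify $L$ with $\R^n/\Z^n$, with volume form $\vol$. From now on $\arg$ takes values in $\R/\Z$. Let $u$ be a parametrized disc with boundary class $v\in\Z^n$, and let $\tilde u\colon\R\to\R^n$ lift $s\mapsto u(e^{2\pi is})$. Put
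\[
\av(u)=\int_0^1(\tilde u(s)-sv)\,ds\in L .
\]
On any family of discs, $(u,s)\mapsto u(e^{2\pi is})$ is homotopic to $(u,s)\mapsto\av(u)+sv$, by linear interpolation.

Let $\cY$ be a closed oriented manifold of discs. Write $e(u)=u(1)$, and let $\cY_v$ be the union of its $n$-dimensional components with boundary class $v$. Define the Laurent polynomial
\[
\langle\cY\rangle=\sum_v\Big(\int_{\cY_v}e^*\vol\Big)y^v\in\Z[y_1^{\pm1},\dots,y_n^{\pm1}].
\]
A map $\theta\colon\cY\to\R/\Z$ defines a derivation $\eta$ of this ring, and its divergence, by
\[
\eta(y^w)=\sum_v\Big(\int_{\cY_v}d\theta\wedge e^*\iota_w\vol\Big)y^{v+w},\qquad
\dv\eta=\sum_v\Big(\int_{\cY_v}d\theta\wedge e^*\iota_v\vol\Big)y^{v}.
\]
These objects are cobordism invariants. If $[G]_0$ denotes the constant term of $G$, then
\begin{equation}\label{eq:parts}
[\eta G]_0=-[G\dv\eta]_0 .
\end{equation}

\begin{lemma}\label{lem:div}
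Suppose that $\cY$ is invariant under rotations of $D$ and that $\theta(u(e^{2\pi is}\,\cdot))=\theta(u)-s$. Then $\dv\eta=-\langle\cY\rangle$.
\end{lemma}

\begin{proof}
We may replace $e$ by $\av$, which changes by $sv$ under the rotation. The $(n+1)$-form $d\theta\wedge\av^*\vol$ vanishes on $\cY_v$. Contracting it with the generator of the rotation gives $\av^*\vol+d\theta\wedge\av^*\iota_v\vol=0$.
\end{proof}

\begin{lemma}\label{lem:arg}
Let $\cY$ be $\cV'$ or some $\cM_S$, and let $\cB$ be $\cW$ or $\cV$. Let $\cN$ be a transversely cut out, compactified moduli space of parametrized discs whose configurations with disc bubbles are exactly
\[
\partial\cN=\{(u,s,b)\in\cY\times\R/\Z\times\cB\mid u(e^{2\pi is})=b(1)\}.
\]
Let $g\colon\cN\to\C$ be continuous and non-zero on $\partial\cN$. Assume that $\cZ=g^{-1}(0)$ is a manifold with a product neighbourhood on which $g$ is the projection to a disc. Assume also that $\arg g$ is homotopic on $\partial\cN$ to $\theta'(u)+\theta''(b)+\kappa s$. If $\eta'$ and $\eta''$ are the derivations of $(\cY,\theta')$ and $(\cB,\theta'')$, then
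\[
\pm\langle\cZ\rangle=\eta'\langle\cB\rangle+\eta''\langle\cY\rangle+\big(\dv\eta''+\kappa\langle\cB\rangle\big)\langle\cY\rangle .
\]
\end{lemma}

\begin{proof}
Suppose that discs converge to $(u,s,b)$, where $u$ and $b$ have boundary classes $v'$ and $v''$. The lifts of their boundary loops can be chosen uniformly bounded on $[0,1]$. Away from $s+\Z$ they converge to $\tilde u$ plus a step function with jumps $v''$ at $s+\Z$. By dominated convergence, $\av$ extends continuously to $\cN$, with boundary values $\av(u)+(\frac12-s)v''$.

Consider the $(n+2)$-dimensional part of $\cN$ with boundary class $v$, and remove a product neighbourhood of $\cZ$. The result is a cobordism. It shows that the degree of $\av$ on $\cZ_v$ equals the degree of $(\av,\arg g)\colon\partial\cN\to L\times\R/\Z$ on this part. Up to a fixed sign, the latter is the sum over $v'+v''=v$ of the degrees of the maps
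\[
(u,s,b)\longmapsto\big(e(u)+sv'-e(b),\ \ e(u)-sv'',\ \ \theta'(u)+\theta''(b)+\kappa s\big)
\]
from the $(2n+1)$-dimensional part of $\cY\times\R/\Z\times\cB$ to $L\times L\times\R/\Z$. Subtract the second entry from the first. Up to a fixed sign, the volume form then pulls back to
\[
(\kappa\,ds+d\theta'+d\theta'')\wedge(e_\cY^*\vol-ds\wedge e_\cY^*\iota_{v''}\vol)\wedge(e_\cB^*\vol-ds\wedge e_\cB^*\iota_{v'+v''}\vol).
\]
Only terms containing $ds$ contribute. Those of bidegree $(n\pm1,n\mp1)$ on $\cY\times\cB$ integrate to zero, by the parity of the dimensions. What remains is $ds$ wedged with
\begin{multline*}
\kappa\,e_\cY^*\vol\wedge e_\cB^*\vol+(d\theta'\wedge e_\cY^*\iota_{v''}\vol)\wedge e_\cB^*\vol\\
+e_\cY^*\vol\wedge(d\theta''\wedge e_\cB^*\iota_{v'+v''}\vol).
\end{multline*}
Integrating, multiplying by $y^{v'+v''}$ and summing gives the formula.
\end{proof}

\subsection{Relations among the disc counts}

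Let $\beta_w(\zeta)=(\zeta-w)/(1-\bar w\zeta)$. If $u^*\Sigma=\zeta_1+\dots+\zeta_k$, we can write uniquely
\[
\pr\circ u=[\beta_{\zeta_1}\cdots\beta_{\zeta_k}:\hat u],
\]
where $\hat u\colon D\to\C^r$ is smooth and $\hat u(\zeta_l)\neq0$. Then $u(\zeta_l)\in Z_i$ if and only if $\ell_i(\hat u(\zeta_l))=0$. When $k=1$ and $\zeta_1=0$, we write $\res u=\hat u(0)$.

By (T2), the map $\theta_i(u)=\arg\ell_i(\res u)$ is defined on $\cV$, on $\cV'$ and on the cobordism between them. Put
\[
W=\langle\cW\rangle,\qquad V=\langle\cV\rangle=\langle\cV'\rangle,\qquad W_S=\langle\cM_S\rangle,
\]
and let $\eta_i$ be the derivation of $(\cV,\theta_i)$, which is also that of $(\cV',\theta_i)$. Lemma \ref{lem:div} gives
\begin{equation}\label{eq:diveta}
\dv\eta_i=-V .
\end{equation}

\begin{lemma}\label{lem:relations}
For every $i$, and every $S$ of length $k\ge1$ not containing $i$,
\[
W_{(i)}=\pm\eta_iW,\qquad W_{(S,i)}=\pm(\eta_iW_S+kVW_S),\qquad\eta_iV=-V^2 .
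\]
\end{lemma}

\begin{proof}
For the first identity, let $\cN$ compactify the space of $\mathbf J$-holomorphic discs of type $(1,1)$ with $u(0)\in\Sigma$. The only possible degeneration is into an element of $\cV'$ and one bubble in $\cW$. The function $g=\ell_i(\res u)$ has zero set $\cM_{(i)}$. Apply Lemma \ref{lem:arg} with $\theta'=\theta_i$, $\theta''=0$ and $\kappa=0$.

For the second, let $\cN$ compactify the space of tuples $(u,\zeta_1,\dots,\zeta_k,w)$, where $u$ is $\mathbf J$-holomorphic of type $(k+1,1)$ and
\[
\zeta_1=0,\qquad u^*\Sigma=\zeta_1+\dots+\zeta_k+w,\qquad u(\zeta_l)\in Z_{i_l}\quad(1\le l\le k).
\]
As before, all the $\zeta_l$ stay on the parametrized component. So the only possible degeneration is into an element of $\cM_S$ and one bubble of type $(1,0)$ carrying $w$. We parametrize the bubble with $w$ at $0$ and the node at $1$, which makes it an element $b\in\cV$.

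The function $g=\ell_i(\hat u(w))$ has zero set $\cM_{(S,i)}$. To find its boundary values, put $\beta=\beta_{\zeta_1}\cdots\beta_{\zeta_k}$ and suppose that $w\to e^{2\pi is}$. The maps $\zeta\mapsto u(\beta_w^{-1}(-\zeta w/|w|))$ converge to $b$ away from $1$. In the affine chart of $\CP^r$, their residue at $0$ is $-|w|\,\hat u(w)/(w\beta(w))$. Hence
\[
g\longrightarrow-e^{2\pi is}\,\beta(e^{2\pi is})\,\ell_i(\res b)\neq0 .
\]
Moving the zeros of $\beta$ radially to $0$ shows that $\arg g$ is homotopic to $\theta_i(b)+(k+1)s$. Lemma \ref{lem:arg} and \eqref{eq:diveta} give
\[
\pm W_{(S,i)}=\eta_iW_S+\big(-V+(k+1)V\big)W_S .
\]

For the third, repeat this argument for pairs $(u,w)$ with $u$ of type $(2,0)$ whose divisor $u^*\Sigma$ consists of the points $0$ and $w$. Now $\cY=\cV'$, $\cB=\cV$ and $\kappa=2$. The zero set of $g$ is empty by (T2). Hence $0=\eta_iV+V^2$.
\end{proof}

As an illustration, for the product torus in $\C^2$ and $\ell_i=z_i$ one has $W=y_1+y_2$, $V=(y_1y_2)^{-1}$ and $\eta_i=Vy_i\partial_{y_i}$, up to signs. The lemma then gives $W_{(1,2)}=0$.

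\begin{lemma}\label{lem:nonzero}
We have $[VW^r]_0\neq0$.
\end{lemma}

\begin{proof}
\emph{Case (a).} Here $H_1$ is a point. Choose a line $H'$ close to $H$ which misses $H_1$ and $\pr(\overline U)$, and put $\Sigma'=H'\times\C^m$. Every disc has the same intersection number with $\Sigma'$ as with $\Sigma$. So a disc with $k=1$ and $u(0)\in Z_1$ meets $\Sigma'$ transversely at a single point $w(u)\neq0$ of $D$. Let $\rho$ be the derivation of $(\cM_{(1)},\arg w)$. It is also that of $(\mathcal E,\arg w)$, so Lemma \ref{lem:div} gives $\dv\rho=-W_{(1)}$.

Let $\cN$ compactify the space of $\mathbf J$-holomorphic discs of type $(1,2)$ with $u(0)\in Z_1$, and let $g=w$. By (T1)--(T3) there are two possible degenerations. The first is into an element of $\cM_{(1)}$ and one bubble in $\cW$.

The second is into a constant disc at a point $x\in L$ and a sphere of degree one. The sphere carries both $0$ and $w$, so it is attached at $0$ and is $J_{\mathrm{st}}$-holomorphic. It is therefore the line through $\pr(x)$ and $H_1$, times a point of $\C^m$. Constant discs and lines are regular, this line is transverse to $H'$, and evaluation at the node is a local diffeomorphism from the space of pointed lines meeting $Z_1$ to $M$. So these configurations are transversely cut out. They form a copy of $L$, and $w$ is the gluing parameter.

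Thus $\cZ=L$ and $\langle\cZ\rangle=\pm1$. Lemma \ref{lem:arg} gives $\rho W=\pm1$, and then \eqref{eq:parts} gives $[WW_{(1)}]_0=\pm1$. By \eqref{eq:parts}, \eqref{eq:diveta} and Lemma \ref{lem:relations},
\[
[VW^2]_0=[\eta_1(W^2)]_0=2[W\eta_1W]_0=\pm2 .
\]

\emph{Case (b).} A class of type $(k,j)$ now has Maslov index $2(k+j)$. Let $\tau$ be a closed semipositive $(1,1)$-form, Poincar\'e dual to $H$ and supported in a tubular neighbourhood of $H$ disjoint from $\overline U$. For instance, in the affine chart take $dd^c$ of a convex function of $\log|z|$ which vanishes on a large ball and is affine near infinity. The form $\omega'=\omega+(a-\delta)\tau$ is compatible with $J$, and a class of type $(k,j)$ has $\omega'$-area $(k+j)a$. So $L$ is monotone in $(\CP^r,\omega')$, which is a standard projective space by Moser's theorem.

A $J$-holomorphic disc of Maslov index $2$ has type $(k,1-k)$ with $k\ge0$. Its $\omega$-area is positive and $2\delta<a$, so $k\le1$. Hence the disc potential of $L$ is $\pm W\pm V$.

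By \cite[Theorem 1.1]{Ton}, the constant terms of the powers of the disc potential are the same for all monotone tori in a closed monotone symplectic manifold. The Clifford torus has potential $y_1+\dots+y_r+(y_1\cdots y_r)^{-1}$, so $[(\pm W\pm V)^{r+1}]_0=\pm(r+1)!$. The Liouville class of $L\subset\C^r$ takes the value $a$ on the exponents of $W$ and $-ra$ on those of $V$. Thus only the term $VW^r$ contributes, and $[VW^r]_0=\pm r!$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:partition}]
We work in the field $\Q((y_1))\cdots((y_n))$ of iterated Laurent series. The derivations $\eta_i$, the constant term and the identity \eqref{eq:parts} all extend to it. By Lemma \ref{lem:nonzero} we have $V\neq0$, so we can define derivations $\xi_i=V^{-1}\eta_i$. Lemma \ref{lem:relations} gives $\xi_iV=-V$ and then, by induction on $k$,
\begin{equation}\label{eq:WS}
W_S=\pm V^k\,\xi_SW,\qquad\text{where }\xi_S=\xi_{i_k}\cdots\xi_{i_1}.
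\end{equation}
By \eqref{eq:parts} and \eqref{eq:diveta}, we have $[V\xi_iG]_0=[VG]_0$ for every $G$. The Leibniz rule now gives
\[
0\neq[VW^r]_0=[V\,\xi_p\cdots\xi_1(W^r)]_0=\sum_{S_1\sqcup\dots\sqcup S_r=\{1,\dots,p\}}\Big[V\prod_{c=1}^r\xi_{S_c}W\Big]_0,
\]
where each $S_c$ is listed in increasing order. So for some partition all the $\xi_{S_c}W$ are non-zero. By \eqref{eq:WS}, the space $\cM_{S_c}$ is non-empty whenever $S_c$ is. Its elements have area $a+|S_c|\delta$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Let $\mathcal O$ be the open set of hyperplanes of $H$ disjoint from $K$. We may assume that it is non-empty. Choose a dense sequence $H_1,H_2,\dots$ in $\mathcal O$ in general position. For each $p\ge r$, apply Proposition \ref{prop:partition} to $H_1,\dots,H_p$, with $a$ so close to $1$ that also $p\delta<1/p$. By \eqref{eq:curve} we obtain curves $C_1^p,\dots,C_r^p$ in $\CP^r\setminus\overline X$, each of area at most $1+1/p$, whose union meets $H_1,\dots,H_p$.

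By Bishop's theorem \cite[Sections 15.5 and 16.1]{Chi}, a sequence of curves of bounded area has a subsequence converging locally in the Hausdorff sense to a curve, whose area is at most the lower limit of the areas. We thus obtain limit curves $\widehat C_1,\dots,\widehat C_r$ of area at most $1$. Each $H_i$ is compact and disjoint from $\overline X$, so it meets $\bigcup_c\widehat C_c$. Meeting a given closed subset of $H\setminus K$ is a closed condition on $\mathcal O$. Hence every hyperplane in $\mathcal O$ meets $\bigcup_c\widehat C_c$.

Let $C_c$ be the union of the irreducible components of $\widehat C_c$ contained in $H$. It is a curve in $H\setminus K$ of area at most $1$. The other components meet $H$ in a countable set. The hyperplanes in $\mathcal O$ which avoid this set are dense, and they all meet $\bigcup_cC_c$. By closedness again, so does every hyperplane in $\mathcal O$.
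\end{proof}

\end{document}
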